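\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}

\title{The number of clique sizes in a uniform hypergraph,\\ to within one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g(n,k)$ be the largest number of distinct sizes of maximal cliques in a $k$-uniform hypergraph on $n$ vertices. For $k\ge3$, the difference $n-g(n,k)$ was known only for fixed $k$, and only up to a factor depending on $k$. We prove that for all $n\ge k\ge3$,
\[
g(n,k)\in\{\,n-k-\alpha_k(n)+3,\ \ n-k-\alpha_k(n)+4\,\},
\]
where $\alpha_k$ is the $k$th function of the inverse Ackermann hierarchy. For every $k$, both values occur infinitely often. In particular, $g(n,3)$ is $n-\log^*n$ or $n-\log^*n+1$. We also determine $g(n,3)$ exactly for all $n$ outside a set of logarithmic density zero, and we locate, to within one, the uniformity at which all the sizes $k-1,\dots,n-1$ can first occur together.
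\end{abstract}

\section{Introduction}

A set of vertices in a $k$-uniform hypergraph is \emph{complete} if all its $k$-subsets are edges. A \emph{clique} is an inclusion-maximal complete set. Let $g(n,k)$ be the largest number of distinct clique sizes in a $k$-uniform hypergraph on $n$ vertices. Logarithms have base $2$.

\subsection*{Previous results}

Moon and Moser \cite{MM} introduced the problem for graphs and proved $g(n,2)\le n-\lfloor\log n\rfloor$. Erd\H{o}s \cite{E} improved their construction, and Spencer \cite{S} showed that $g(n,2)=n-\log n+O(1)$.

Erd\H{o}s found $3$-uniform hypergraphs with $n-\log^*n$ clique sizes and asked whether $n-O(1)$ is possible (see \cite{B,G}). Gao \cite{G} answered this by proving that $n-g(n,k)\to\infty$ for every fixed $k\ge3$. For $k=3$ his bound is $n-g(n,3)\ge\log\log^*(n+1)-1$. Yang and Zhang proved that $n-g(n,3)=\Theta(\log^*n)$; see \cite{YYZ}. The strongest result known to us is the theorem of Yang, Yu and Zhang \cite{YYZ}: for fixed $k\ge3$,
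\[
n-g(n,k)=\Theta_k(L_k(n)),
\]
where $L_k$ is their version of the function $\alpha_k$ defined below. Their upper bound is $2kL_k(n)+O_k(1)$, and their lower bound has an unspecified factor depending on $k$. Thus no asymptotic formula for $n-g(n,k)$ was known for any $k\ge3$, and these results do not cover growing $k$.

\subsection*{New results}

Write $F^{(t)}$ for the $t$-fold iterate of a function $F$. The Ackermann hierarchy on the nonnegative integers, and its inverse, are given by
\[
A_1(x)=2x,\qquad A_{k+1}(x)=A_k^{(x)}(1),\qquad \alpha_k(n)=\min\{x:A_k(x)\ge n\}.
\]
So $A_2(x)=2^x$, and $A_3(x)$ is a tower of $x$ twos. Hence $\alpha_2(n)=\lceil\log n\rceil$, and $\alpha_3(n)=\log^*n$ is the number of logarithms needed to bring $n$ down to at most $1$.

\begin{theorem}\label{thm:main}
For all integers $n\ge k\ge3$,
\[
n-k-\alpha_k(n)+3\ \le\ g(n,k)\ \le\ n-k-\alpha_k(n)+4.
\]
For all $k\ge3$ and $j\ge3$, the lower bound is attained at $n=A_k(j)$ and the upper bound is attained at $n=A_k(j)+1$.
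\end{theorem}

Together with the Moon--Moser--Spencer theorem, this gives $g(n,k)=n-k-\alpha_k(n)+O(1)$ for all $n\ge k\ge2$, with an absolute constant. For $k=3$, the lower bound is that of Erd\H{o}s, up to the convention for $\log^*$, and the theorem shows that it is optimal to within one.

For $k=3$ we can almost always give the exact value. Define
\[
\lambda(0)=1,\qquad \lambda(c+1)=\lambda(c)\bigl(1+2^{\lambda(c)+1}\bigr).
\]
The sequence begins $1,\ 5,\ 325,\ 325(1+2^{326})$.

\begin{theorem}\label{thm:three}
If $c\ge3$ and
\[
\lambda(c-1)+c<n\le\frac{\lambda(c)}{(4\log\lambda(c))^2},
\]
then $g(n,3)=n-c-1$. These ranges cover all positive integers outside a set of logarithmic density zero.
\end{theorem}

For example, $g(n,3)=n-4$ whenever $329\le n\le10^{94}$.

Trivially $g(n,k)\le n-k+1$, because every clique of a noncomplete hypergraph has one of the sizes $k-1,\dots,n-1$. Let $\alpha(n)=\min\{k:A_k(3)\ge n\}$ be the inverse Ackermann function. It is the threshold for equality in this trivial bound.

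\begin{corollary}\label{cor:threshold}
Let $n\ge9$.
\begin{enumerate}
\item[(a)] If $\alpha(n)<k\le n$, then $g(n,k)=n-k+1$. If $3\le k<\alpha(n)$, then $g(n,k)\le n-k$.
\item[(b)] The maximum of $g(n,k)$ over $3\le k\le n$ is $n-\alpha(n)$ or $n-\alpha(n)+1$.
\end{enumerate}
\end{corollary}

\subsection*{Method and credit}

The complements of cliques are the minimal transversals of the hypergraph of nonedges. As Gao \cite{G} observed, if few sizes are missing, then these complements form a long sequence whose sizes grow slowly. In rank three we find the maximum length of such a sequence exactly (Section~\ref{sec:three}). In higher rank we replace the insertion tree of \cite{G,YYZ} by a splitting process that approximates the hypergraph (Section~\ref{sec:higher}). The key point is that a split at most doubles a bound on the number of minimal transversals, however many sets it creates. Section~\ref{sec:constructions} gives constructions that miss no small clique size.

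We use several earlier ideas. Waiting until each vertex of the first transversal has been avoided corresponds to the ``first carriers'' of \cite{YYZ}. The potential in Lemma~\ref{lem:pairs} is of the kind used in length bounds for Dickson's lemma; see \cite{FFSS}. Binary weights, and counting cliques by their traces, go back to \cite{MM}. Filling in small sizes recursively goes back to \cite{E}. Selector vertices and sumsets are used in \cite{YYZ}. The proofs below do not depend on any cited result.

\section{Preliminaries}\label{sec:prelim}

Intervals $[a,b]$ consist of integers. The following standard facts hold for $k\ge2$. They follow by induction from $A_{k+1}(x+1)=A_k(A_{k+1}(x))$. The function $A_k$ is strictly increasing, $A_k(1)=2$, $A_k(2)=4$, and
\begin{gather}
2^x\le A_k(x)\le A_{k+1}(x),\qquad A_k(x+1)\le A_{k+1}(x)\ \text{ if }x\ge3,\label{eq:A1}\\
A_{k+1}(3)=A_k(4),\qquad A_k(3)\ge2^{k+1},\qquad A_4(3)=2^{16}.\label{eq:A2}
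\end{gather}
Since $y+1\le A_{k+1}(y)$, we also have
\begin{equation}\label{eq:A3}
A_k^{(t)}(y+1)\le A_{k+1}(y+t).
\end{equation}

All hypergraphs are finite. A hypergraph has \emph{rank at most $k$} if each edge has at most $k$ vertices. A \emph{transversal} is a vertex set meeting every edge, and an \emph{independent set} is a vertex set containing no edge. We abbreviate ``maximal independent set'' to MIS. The complements of the MISs are exactly the minimal transversals. A transversal $T$ is minimal if and only if each $v\in T$ has a \emph{private edge}, that is, an edge $e$ with $e\cap T=\{v\}$.

For $n\ge k\ge3$, all clique sizes lie in $[k-1,n]$. The least possible number of missing sizes in this interval is
\[
\mu(n,k)=n-k+2-g(n,k).
\]
The trivial bound above says that $\mu(n,k)\ge1$. The inequalities of Theorem~\ref{thm:main} say that
\begin{equation}\label{eq:goal}
\alpha_k(n)-2\le\mu(n,k)\le\alpha_k(n)-1.
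\end{equation}

A sequence $D_0,\dots,D_{N-1}$ of distinct minimal transversals of a hypergraph is \emph{$c$-controlled} if $|D_i|\le c+i$ for all $i$. For an integer $c\ge0$, let $\Lambda_k(c)$ be the supremum of the lengths of $c$-controlled sequences in hypergraphs of rank at most $k$, on any number of vertices.

\begin{lemma}\label{lem:reduce}
If $\mu=\mu(n,k)$, then $n\le\Lambda_k(\mu)+\mu+k-2$.
\end{lemma}

\begin{proof}
In an extremal hypergraph, choose one clique of each size and list their complements $D_0,D_1,\dots$ by increasing size. These are minimal transversals of the hypergraph of nonedges. Their sizes omit only $\mu$ members of $[0,n-k+1]$, so $|D_i|\le\mu+i$. Hence $n-k+2-\mu=g(n,k)\le\Lambda_k(\mu)$.
\end{proof}

\section{Controlled sequences in rank three}\label{sec:three}

\begin{theorem}\label{thm:exact}
For every $c\ge0$, we have $\Lambda_3(c)=\lambda(c)$.
\end{theorem}

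Note that $\lambda(c)\ge5^c$. The next lemma gives the lower bound in Theorem~\ref{thm:exact}, and it will be used again in Section~\ref{sec:constructions}.

\begin{lemma}\label{lem:gamma}
There is a hypergraph $\Gamma_c$ of rank at most $3$ whose set of minimal transversal sizes is exactly $[c,c+\lambda(c)-1]$. The size $b_c$ of its smallest MIS satisfies $b_2=10$, and $1\le b_c\le\lambda(c)$ for $c\ge1$.
\end{lemma}

\begin{proof}
Let $\Gamma_0$ have no vertices and no edges. Given $\Gamma_c$, put $L=\lambda(c)$. Let $F$ be a disjoint union of $L+1$ stars on new vertices, with $1+2^iL$ leaves for $i=0,\dots,L$. A minimal vertex cover of $F$ takes, from each star, either the centre or all the leaves. The possible sizes are therefore $1+jL$ with $1\le j\le2^{L+1}$.

Add a new vertex $p$ to every edge of $F$. The minimal transversals of the resulting $3$-uniform hypergraph are $\{p\}$ and the minimal vertex covers of $F$. Let $\Gamma_{c+1}$ be the disjoint union of this hypergraph and $\Gamma_c$. Its set of minimal transversal sizes is the sumset
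\[
[c,c+L-1]+\{1+jL:0\le j\le2^{L+1}\}=[c+1,c+\lambda(c+1)].
\]
The smallest MIS of the new part consists of $p$ and the centres. Thus $b_0=0$ and $b_{c+1}=b_c+\lambda(c)+2$, which gives the remaining claims by induction.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:exact}]
Let $D_0,\dots,D_{N-1}$ be $c$-controlled in a hypergraph $H$ of rank at most $3$. After adding isolated vertices if necessary, choose a set $Q\supseteq D_0$ with $|Q|=c$. For $S\subseteq Q$, put
\[
H_S=\{e\setminus Q:e\in E(H),\ e\cap Q\subseteq S\}.
\]
Since $Q$ is a transversal, $H_S$ has rank at most $2$. Let $G_S$ be the graph formed by the two-element edges of $H_S$, and let $\tau(S)$ be the minimum size of a vertex cover of $G_S$. Each edge of $G_S$ comes from an edge of $H$ with exactly one vertex in $Q$. Hence $G_S=\bigcup_{q\in S}G_{\{q\}}$. It follows that $\tau$ is monotone and subadditive, with $\tau(\varnothing)=0$.

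Let $T$ be a minimal transversal of $H$ with $Q\setminus T=S$. Then $T\setminus Q$ is a transversal of $H_S$. It is minimal, because a private edge $e$ of a vertex of $T\setminus Q$ satisfies $e\cap Q\subseteq S$. In particular,
\begin{equation}\label{eq:size}
|T|\ge c-|S|+\tau(S).
\end{equation}

Fix a minimum vertex cover $C$ of $G_S$. Every edge of $H_S$ has at most one vertex outside $C$. Therefore a minimal transversal $T'$ of $H_S$ is determined by $T'\cap C$: its other vertices are exactly the vertices outside $C$ of the edges that miss $T'\cap C$. So at most $2^{\tau(S)}$ minimal transversals $T$ of $H$ have $Q\setminus T=S$. For $P\subseteq Q$, the number of minimal transversals $T$ with $Q\setminus T\subseteq P$ is thus at most
\[
\Phi(P)=\sum_{S\subseteq P}2^{\tau(S)}.
\]

Call an $m$-element set $P\subseteq Q$ \emph{tame} if at least one of the following holds:
\begin{enumerate}
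\item[(a)] $m\ge1$ and $\Phi(P)\le\lambda(m)-2m$;
\item[(b)] $P$ has an ordering $q_1,\dots,q_m$ with $\tau(\{q_i\})\le\lambda(i-1)+1$ for all $i$.
\end{enumerate}
Under (b), subadditivity gives, for every $R\subseteq Q$,
\begin{equation}\label{eq:five}
\Phi(P\setminus R)\le\prod_{i:\,q_i\notin R}\bigl(1+2^{\lambda(i-1)+1}\bigr)\le\frac{\lambda(m)}{5^{|P\cap R|}}.
\end{equation}
Here we used that the product over all $i$ is $\lambda(m)$ and that each factor is at least $5$. Hence every tame set satisfies $\Phi(P)\le\lambda(|P|)$.

The empty set is tame. Let $P$ be a tame set of largest size, and put $m=|P|$ and $L=\lambda(m)$. It suffices to show that $N\le\Phi(P)$, since $\Phi(P)\le L\le\lambda(c)$.

Suppose that $N>\Phi(P)$. Then some $D_i$ with $i\le\Phi(P)$ has $R:=Q\setminus D_i\not\subseteq P$. By \eqref{eq:size} and $|D_i|\le c+i$,
\begin{equation}\label{eq:tauR}
\tau(R)\le|R|+\Phi(P).
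\end{equation}
Put $P'=P\cup R$. We obtain a contradiction by showing that $P'$ is tame. We use throughout that $\tau(S)\le\tau(R)+\tau(S\setminus R)$ for every $S\subseteq P'$.

\smallskip
\emph{Case 1: $|R\setminus P|=1$.} Put $u=|R\cap P|$. A subset of $P'$ containing the new element is specified by a subset of $R\cap P$ and a subset of $P\setminus R$. So \eqref{eq:tauR} gives
\[
\Phi(P')\le\Phi(P)+2^{u+\tau(R)}\Phi(P\setminus R)\le\Phi(P)+4^u\,2^{\Phi(P)+1}\,\Phi(P\setminus R).
\]
If $P$ satisfies (a), then $2u+\Phi(P)\le L$, and therefore
\[
\Phi(P')\le(L-2m)(1+2^{L+1})\le\lambda(m+1)-2(m+1).
\]
If $P$ satisfies (b) and $u=0$, then $R$ is a singleton with $\tau(R)\le L+1$, so $P'$ satisfies (b). If $P$ satisfies (b) and $u\ge1$, then $L\ge5$, and \eqref{eq:five} gives
\[
\Phi(P')\le L+\tfrac45L\,2^{L+1}\le\lambda(m+1)-2^{L+1}\le\lambda(m+1)-2(m+1).
\]
In each case $P'$ is tame.

\smallskip
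\emph{Case 2: $|R\setminus P|\ge2$.} Put $m'=|P'|\ge m+2$ and $L'=\lambda(m'-1)$. Then $L'\ge\lambda(m+1)\ge L2^L$ and $L'\ge5^{m'-1}\ge2m'$. By \eqref{eq:tauR},
\[
\Phi(P')\le2^{|R|+\tau(R)}\Phi(P\setminus R)\le4^{m'}L2^L\le2^{L'}L'\le\lambda(m')-L'\le\lambda(m')-2m'.
\]
Again $P'$ is tame.
\end{proof}

\section{Controlled sequences in higher rank}\label{sec:higher}

For a finite family $\cF$ of sets, let $h(\cF)$ be the largest number of minimal transversals of a subfamily of $\cF$.

\begin{lemma}[Splitting]\label{lem:split}
Let $F\in\cF$, let $D$ be any set of vertices, and put
\[
\cF'=(\cF\setminus\{F\})\cup\{F\cup\{v\}:v\in D\}.
\]
Then $h(\cF')\le2h(\cF)$.
\end{lemma}

\begin{proof}
A subfamily of $\cF'$ has the form $\cG\cup\{F\cup\{v\}:v\in D'\}$, where $\cG\subseteq\cF\setminus\{F\}$ and $D'\subseteq D$. Its transversals are the transversals of $\cG$ that meet $F$ or contain $D'$. So each of its minimal transversals is either a minimal transversal of $\cG\cup\{F\}$, or the union of $D'$ and a minimal transversal of $\cG$. There are at most $h(\cF)$ sets of each kind.
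\end{proof}

\begin{lemma}\label{lem:pairs}
Let $k\ge4$ and $M\ge\max\{c,3\}$. Let $H$ have rank at most $k$, and suppose that there is a family of at most $M$ two-element sets such that every edge of $H$ contains one of them. Then every $c$-controlled sequence $D_0,\dots,D_{N-1}$ in $H$ has $N\le A_{k-1}(3M+2)$.
\end{lemma}

\begin{proof}
\emph{The process.} We maintain a family $\cF$ of sets of size at least two, and an integer $y\ge M+1$, such that:
\begin{enumerate}
\item[(i)] every edge of $H$ contains a member of $\cF$;
\item[(ii)] every member of $\cF$ is contained in an edge of $H$;
\item[(iii)] $h(\cF)\le2^{y-1}$.
\end{enumerate}
Start with $y=M+1$ and with those of the given pairs that lie in an edge. Property (iii) holds because a minimal transversal is obtained by choosing one vertex from each member.

By (i), every transversal of $\cF$ is a transversal of $H$. So any $D_i$ that is a transversal of $\cF$ is a minimal one. By (iii), there are at most $2^{y-1}$ such indices $i$. If every $D_i$ is a transversal of $\cF$, we stop; in that case $N\le2^{y-1}$.

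Otherwise, let $i$ be least such that $D_i$ misses some $F\in\cF$. Then $i\le2^{y-1}$, so
\[
|D_i|\le c+2^{y-1}\le2^y.
\]
Every edge containing $F$ also contains a vertex of $D_i$. In particular, $|F|<k$ by (ii). Replace $F$ by those sets $F\cup\{v\}$, with $v\in D_i$, that lie in an edge, and increase $y$ by one. Properties (i) and (ii) are preserved, and so is (iii), by Lemma~\ref{lem:split}.

\smallskip
\emph{A potential.} Define
\[
\varphi_1(y)=y+1,\qquad \varphi_{r+1}(y)=\varphi_r^{(2^y)}(y+1).
\]
These functions are increasing, and $y<\varphi_r(y)\le\varphi_{r+1}(y)$. For $1\le r\le k-2$, let $m_r$ be the number of members of $\cF$ of size $k-r$. Put
\[
\Psi=\varphi_{k-2}^{(m_{k-2})}\circ\dots\circ\varphi_1^{(m_1)}(y).
\]
We claim that no step increases $\Psi$. If $|F|=k-1$, then $m_1$ decreases by one and $y$ increases by one, so $\Psi$ is unchanged.

If $|F|=k-r-1$ with $r\ge1$, then $m_{r+1}$ decreases by one and $m_r$ increases by at most $2^y$. Using the values before the step, put
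\[
\beta=\varphi_r^{(m_r)}\circ\dots\circ\varphi_1^{(m_1)},\qquad t=m_1+\dots+m_r,\qquad z=\beta(y).
\]
Then $z\ge y+t$, so $2^y+t\le2^z$. Consequently
\[
\varphi_r^{(2^y)}\bigl(\beta(y+1)\bigr)\le\varphi_r^{(2^y+t)}(z+1)\le\varphi_{r+1}(z).
\]
Applying $\varphi_{r+1}^{(m_{r+1}-1)}$ and then the remaining outer functions to both sides proves the claim.

We always have $y\le\Psi$, and $y$ increases at every step. So the process stops, with $y\le\varphi_{k-2}^{(M)}(M+1)$. Since $N\le2^y\le\varphi_2(y)\le\varphi_{k-2}(y)$, we obtain
\begin{equation}\label{eq:Nphi}
N\le\varphi_{k-2}^{(M+1)}(M+1).
\end{equation}

\smallskip
\emph{Comparison with the Ackermann hierarchy.} We claim that $\varphi_r(y)\le A_r^{(2)}(y)$ for $r\ge2$ and $y\ge4$. For $r=2$, this reads $2^y+y+1\le2^{2^y}$. Suppose that it holds for $r$. For $y\ge4$ we have $A_3(y-1)\ge2^{y-1}\ge y+2$, and so $A_{r+1}(y)\ge A_3(y)\ge2^{y+2}$. By \eqref{eq:A3},
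\[
\varphi_{r+1}(y)\le A_r^{(2^{y+1})}(y+1)\le A_{r+1}(2^{y+1}+y)\le A_{r+1}^{(2)}(y).
\]
This proves the claim. Now \eqref{eq:Nphi} and \eqref{eq:A3} give
\[
N\le A_{k-2}^{(2M+2)}(M+1)\le A_{k-1}(3M+2).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:rec}
Let $k\ge4$. Then $\Lambda_k(1)\le1+\Lambda_{k-1}(2)$. If $c\ge2$ and $L=\Lambda_k(c-1)$ is finite, then
\[
\Lambda_k(c)\le A_{k-1}\bigl(3c(c+L)+2\bigr).
\]
\end{lemma}

\begin{proof}
A $1$-controlled sequence with at least two terms has $D_0=\{p\}$ for some vertex $p$. Every edge contains $p$, and no other minimal transversal does. So $D_1,D_2,\dots$ is a $2$-controlled sequence in the hypergraph obtained by removing $p$ from every edge. This hypergraph has rank at most $k-1$, which proves the first inequality.

Now let $D_0,\dots,D_{N-1}$ be $c$-controlled. We may assume that $N>L$. The sets $D_0,\dots,D_L$ have no common vertex. Indeed, suppose that $p$ lies in all of them. The private edges of the other vertices of these sets avoid $p$. Hence the sets $D_i\setminus\{p\}$, for $0\le i\le L$, are minimal transversals of the hypergraph of edges avoiding $p$. They form a $(c-1)$-controlled sequence of length $L+1$, which is impossible.

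For each $p\in D_0$, we can therefore choose $i(p)\le L$ with $p\notin D_{i(p)}$. Every edge contains a pair $\{p,v\}$ with $p\in D_0$ and $v\in D_{i(p)}$. Apply Lemma~\ref{lem:pairs} with $M=c(c+L)$.
\end{proof}

\begin{proposition}\label{prop:upper}
For all $k\ge3$ and $c\ge1$, we have $\Lambda_k(c)+c+k-2<A_k(c+2)$.
\end{proposition}

\begin{proof}
First let $k=3$. With $L=\lambda(c)$, the inequality $2L+2\le2^{L+1}$ gives
\[
2\lambda(c+1)+2\le(2L+1)2^{L+1}\le2^{2L+2}.
\]
Since $2\lambda(0)+2=A_3(2)$, induction gives $2\lambda(c)+2\le A_3(c+2)$ for all $c$. The claim follows from Theorem~\ref{thm:exact} and $c+1\le\lambda(c)$.

For $k\ge4$, write $B=A_k(c+2)$, so that $B\ge2^{16}$. We prove by induction on $k$, and then on $c$, that
\begin{equation}\label{eq:sqrt}
\Lambda_k(c)\le2\sqrt B\quad\text{if }c=1,\qquad\qquad \Lambda_k(c)\le\sqrt B\quad\text{if }c\ge2.
\end{equation}
By Lemma~\ref{lem:rec} and Theorem~\ref{thm:exact}, $\Lambda_4(1)\le326<512=2\sqrt{A_4(3)}$. For $k\ge5$, Lemma~\ref{lem:rec}, the induction hypothesis and \eqref{eq:A2} give
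\[
\Lambda_k(1)\le1+\sqrt{A_{k-1}(4)}\le2\sqrt{A_k(3)}.
\]
For $c\ge2$, put $b=A_k(c+1)\ge2^{16}$. Then $c\le\log b\le\sqrt b/16$ and $\Lambda_k(c-1)\le2\sqrt b$. Hence
\[
3c\bigl(c+\Lambda_k(c-1)\bigr)+2\le\tfrac9{16}b+2\le b-1,
\]
and Lemma~\ref{lem:rec} gives $\Lambda_k(c)\le A_{k-1}(b-1)$. Since $B=A_{k-1}(b)=A_{k-2}(A_{k-1}(b-1))$ and $k-2\ge2$, it follows that $\Lambda_k(c)\le\log B\le\sqrt B$. This proves \eqref{eq:sqrt}.

Finally, both $c$ and $k$ are at most $\log B$, by \eqref{eq:A1} and \eqref{eq:A2}. So $\Lambda_k(c)+c+k\le4\sqrt B<B$.
\end{proof}

\section{Constructions}\label{sec:constructions}

Let $k\ge1$ and $c\ge0$. Call an integer $x\ge0$ \emph{$(k,c)$-good} if there is a hypergraph of rank at most $k$ that has $x+c$ vertices, has independence number $x$, and has an MIS of every size in $[k-1,x]$. We call such a hypergraph a \emph{witness}. Define
\[
\ell_k(c)=\max\{\ell:\text{every }x\in[0,\ell+k-2]\text{ is $(k,c)$-good}\}.
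\]
This is finite, because a witness has minimal transversals of all sizes in $[c,c+x-k+1]$, and controlled sequences have bounded length.

Adding a new vertex that forms a one-element edge does not change the independent sets. So a $(k,c)$-good integer is $(k,c+1)$-good, and $\ell_k$ is nondecreasing. Edgeless hypergraphs show that $\ell_k(0)\ge1$.

\begin{lemma}\label{lem:uniform}
If $3\le k\le n\le\ell_k(c)+c+k-2$, then $\mu(n,k)\le c$.
\end{lemma}

\begin{proof}
This is trivial if $n<c$. Otherwise, take a witness $H$ for $x=n-c$. Form the $k$-uniform hypergraph whose edges are the independent $k$-sets of $H$. Let $I$ be an MIS of $H$ with $|I|\ge k-1$. It is complete in the new hypergraph. For $v\notin I$, the set $I\cup\{v\}$ has at least $k$ vertices and contains an edge of $H$, so it contains a $k$-set that is not independent. Hence $I$ is a clique. Thus all sizes in $[k-1,n-c]$ occur.
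\end{proof}

\begin{lemma}\label{lem:step}
Let $k\ge2$ and $\ell=\ell_k(c)$. Then $\ell_k(c+1)\ge\ell+\ell_{k-1}(\ell+1)$.
\end{lemma}

\begin{proof}
It suffices to show that $x$ is $(k,c+1)$-good whenever
\[
\ell+k-2<x\le\ell+\ell_{k-1}(\ell+1)+k-2.
\]
Put $x'=x-\ell-1$. Then $x'$ is $(k-1,\ell+1)$-good, and a witness $G$ has exactly $x$ vertices.

Take a witness for the $(k,c)$-good integer $\ell+k-2$, and add isolated vertices until it has $x+c$ vertices. The resulting hypergraph $H$ has independence number $x$ and has MISs of all sizes in $[x'+2,x]$. Identify $V(G)$ with a largest independent set $X$ of $H$. Add to $H$ a new vertex $p$ and the edges
\[
\{p,v\}\quad(v\in V(H)\setminus X),\qquad\qquad \{p\}\cup e\quad(e\in E(G)).
\]
The independent sets containing $p$ are exactly the sets $\{p\}\cup J$ with $J$ independent in $G$. They have size at most $x'+1$, and they include MISs of all sizes in $[k-1,x'+1]$. The MISs of $H$ of size at least $x'+2$ therefore remain maximal, and the independence number is still $x$.
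\end{proof}

We next give a graph construction that serves in both rank two and rank three.

\begin{lemma}\label{lem:gadget}
Let $r,d,t\ge1$, $a\ge0$ and $z$ be integers with $t\le\ell_2(a)$ and
\[
\max\{r,t\}\le z\le r+d(2^r-1).
\]
There is a graph $G$ on a disjoint union $K\cup Z\cup Y$, with $|K|=r$, $|Z|=z$ and $|Y|=a$, such that:
\begin{enumerate}
\item[(i)] $G[K\cup Z]$ has an edge. The smallest and largest sizes of its MISs are $r$ and $z$, and consecutive MIS sizes differ by at most $d$.
\item[(ii)] Every independent set of $G$ meeting $Y$ has size at most $t$. For each size in $[1,t-1]$, there is an MIS of $G$ of that size meeting $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i=1,\dots,r$ in turn, put $w_i=\min\{2^{i-1}d,\ z-r-\sum_{j<i}w_j\}$. Then $\sum_iw_i=z-r$ and $0\le w_i\le d+\sum_{j<i}w_j$. By induction on $i$, consecutive subset sums of $w_1,\dots,w_i$ differ by at most $d$. Let $G[K\cup Z]$ consist of $r$ disjoint stars with centres in $K$, the $i$th having $1+w_i$ leaves in $Z$. Its MIS sizes are $r$ plus the subset sums of the $w_i$. This gives (i).

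Let $G'$ be a witness for the $(2,a)$-good integer $t$. Place $G'$ on $Z'\cup Y$, where $Z'\subseteq Z$ has size $t$ and is independent in $G'$. We may assume that $G'$ has no one-element edge. Indeed, replace each such edge $\{v\}$ by all pairs containing $v$. This makes $\{v\}$ an MIS, and, since $t\ge1$, it preserves the old MISs and the independence number.

Finally, join every vertex of $Y$ to every vertex of $K\cup(Z\setminus Z')$. An independent set meeting $Y$ then lies in $G'$, so it has size at most $t$. An MIS of $G'$ of size less than $t$ cannot lie in $Z'$. It therefore meets $Y$ and is maximal in $G$. This gives (ii).
\end{proof}

\begin{lemma}\label{lem:graphs}
If $1\le r\le\ell_2(a)$, then $\ell_2(a+r)\ge2^r+r-1$. Moreover, $\ell_2(2s-1)\ge2^s$ for all $s\ge1$, and
\begin{equation}\label{eq:small}
\ell_3(1)\ge4,\qquad\ell_3(2)\ge14,\qquad\ell_3(3)\ge1047.
\end{equation}
\end{lemma}

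\begin{proof}
Every $x<r$ is $(2,a)$-good, and hence $(2,a+r)$-good. For $r\le x\le2^r+r-1$, apply Lemma~\ref{lem:gadget} with $d=1$, $t=r$ and $z=x$. The MISs of $G[K\cup Z]$ have all sizes in $[r,x]$, and by (ii) they remain maximal in $G$. Part (ii) also supplies the sizes $[1,r-1]$ and shows that the independence number is $x$. This proves the first claim.

Lemma~\ref{lem:step} with $k=2$ gives $\ell_2(a)\ge a+1$. Taking $a=s-1$ and $r=s$ gives $\ell_2(2s-1)\ge2^s$. From $\ell_2(2)\ge3$ we obtain $\ell_2(5)\ge10$, and then $\ell_2(15)\ge1033$. Three applications of Lemma~\ref{lem:step} with $k=3$, starting from $\ell_3(0)\ge1$, give \eqref{eq:small}.
\end{proof}

In rank three, we combine Lemma~\ref{lem:gadget} with the extremal hypergraphs $\Gamma_c$.

\begin{proposition}\label{prop:three}
If $c\ge2$ and $L=\lambda(c)$, then $\ell_3(c+1)\ge2^L/(4L)$.
\end{proposition}

\begin{proof}
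Let $W=V(\Gamma_c)$ and $b=b_c$, as in Lemma~\ref{lem:gamma}. The set of MIS sizes of $\Gamma_c$ is $[b,b+L-1]$, and $|W|=b+L-1+c$. Put
\[
s=\lceil\log(2L)\rceil,\qquad a=2s-1,\qquad r=L+1-a,\qquad t=b+r.
\]
Since $L\ge325$, we have $1\le r\le L$. Also $t\le2L\le2^s\le\ell_2(a)$.

Take any $z\in[t,\,r+L(2^r-1)]$, and let $G$ be given by Lemma~\ref{lem:gadget} with $d=L$, on vertices disjoint from $W$. It has $z+L+1$ vertices. Put $x=b+2L+z$. Form a hypergraph on $W\cup V(G)\cup\{p\}$, where $p$ is new, with the edges of $\Gamma_c$ and the edges
\[
\{p\}\cup e\quad(e\in E(G)),\qquad\qquad\{p,y,w\}\quad(y\in Y,\ w\in W).
\]
It has $x+c+1$ vertices. An independent set has at most $b+L-1$ vertices in $W$ and omits at least one vertex of $V(G)\cup\{p\}$. So it has size at most $x$.

Let $I$ range over the MISs of $\Gamma_c$. The following sets are MISs of the new hypergraph.
\begin{itemize}
\item The sets $I\cup V(G)$. The vertex $p$ cannot be added, since $G$ has an edge. Their sizes fill $[x-L+1,x]$.
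\item The sets $I\cup\{p\}\cup J$, where $J$ is an MIS of $G[K\cup Z]$. No vertex of $Y$ can be added, since $I\ne\varnothing$. The size of $I$ takes $L$ consecutive values, so by Lemma~\ref{lem:gadget}(i) their sizes fill $[b+r+1,b+L+z]=[t+1,x-L]$.
\item The sets $\{p\}\cup J$, where $J$ is an MIS of $G$ meeting $Y$. No vertex of $W$ can be added. By Lemma~\ref{lem:gadget}(ii), their sizes include $[2,t]$.
\end{itemize}
Hence $x$ is $(3,c+1)$-good. As $z$ varies, $x$ covers $[2b+2L+r,\ b+L+r+L2^r]$, which contains $[2b+3L,\ L2^r+1]$. Since $2^s<4L$,
\[
L2^r=\frac{L\,2^{L+2}}{4^s}>\frac{2^L}{4L}.
\]

It remains to cover the smaller values of $x$, for which it suffices that $\ell_3(c+1)\ge2b+3L$. We use induction on $c$. For $c=2$, we have $2b+3L=995$, and \eqref{eq:small} applies. For $c\ge3$, put $m=\lambda(c-1)\ge325$. The proposition for $c-1$ gives $\ell_3(c)\ge2^m/(4m)\ge4m$. By Lemmas~\ref{lem:step} and~\ref{lem:graphs},
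\[
\ell_3(c+1)\ge\ell_2(4m-1)\ge2^{2m}\ge5m(1+2^{m+1})=5L\ge2b+3L.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:lower}
For all $k\ge3$ and $c\ge1$, we have $\ell_k(c)+c\ge A_k(c+1)$. For $k\ge4$, we also have $\ell_k(1)+1\ge A_{k-1}(3)$.
\end{proposition}

\begin{proof}
First let $k=3$. The cases $c=1,2$ follow from \eqref{eq:small}, since $A_3(2)=4$ and $A_3(3)=16$. For $c\ge3$, put $m=\lambda(c-1)$. From $\lambda(2)\ge2A_3(3)$ and $\lambda(j+1)\ge2\cdot2^{\lambda(j)}$, induction gives $m\ge2A_3(c)$. By Proposition~\ref{prop:three},
\[
\ell_3(c)\ge\frac{2^m}{4m}\ge2^{m/2}\ge A_3(c+1).
\]

Now let $k\ge4$, and assume the first claim for $k-1$. For $c\ge0$ and $\ell=\ell_k(c)$, Lemma~\ref{lem:step} gives
\[
\ell_k(c+1)+1\ge(\ell+1)+\ell_{k-1}(\ell+1)\ge A_{k-1}(\ell+2).
\]
Taking $c=0$ gives the second claim. Since $\ell_k(0)+1\ge2=A_k(1)$, induction on $c$ gives $\ell_k(c)+1\ge A_k(c+1)$ for all $c\ge0$. This implies the first claim.
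\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\mu=\mu(n,k)\ge1$. Lemma~\ref{lem:reduce} and Proposition~\ref{prop:upper} give
\begin{equation}\label{eq:final1}
n<A_k(\mu+2).
\end{equation}
Lemma~\ref{lem:uniform} and Proposition~\ref{prop:lower} give, for every $c\ge1$,
\begin{equation}\label{eq:final2}
n\le A_k(c+1)+1\quad\Longrightarrow\quad\mu\le c.
\end{equation}
By \eqref{eq:final1}, $\mu\ge\alpha_k(n)-2$. Since $n\ge3$, we have $\alpha_k(n)\ge2$, so we may take $c=\alpha_k(n)-1$ in \eqref{eq:final2}. This proves \eqref{eq:goal}.

Let $j\ge3$, and note that $A_k(j)\ge k$ by \eqref{eq:A2}. If $n=A_k(j)$, then \eqref{eq:final1} gives $\mu\ge j-1=\alpha_k(n)-1$. If $n=A_k(j)+1$, then \eqref{eq:final2} gives $\mu\le j-1=\alpha_k(n)-2$. So both bounds are attained as stated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
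Write $\mu=\mu(n,3)=n-1-g(n,3)$ and $L=\lambda(c-1)$. If $\mu\le c-1$, then Lemma~\ref{lem:reduce} and Theorem~\ref{thm:exact} give $n\le L+c$, contrary to the hypothesis. On the other hand, $2^L\le\lambda(c)\le4L2^L$, so Proposition~\ref{prop:three} gives
\[
n\le\frac{\lambda(c)}{(4\log\lambda(c))^2}\le\frac{2^L}{4L}\le\ell_3(c).
\]
By Lemma~\ref{lem:uniform}, $\mu\le c$. Hence $\mu=c$.

Every integer $n>328$ that is not covered lies in one of the windows
\[
\frac{\lambda(c)}{(4\log\lambda(c))^2}<n\le\lambda(c)+c+1\qquad(c\ge3).
\]
The sum of $1/n$ over all windows with index at most $c$ is $O(c\log\log\lambda(c))=o(\log\lambda(c))$. If $c$ is the largest index of a window meeting $[1,X]$, then $\log X\ge(1-o(1))\log\lambda(c)$. So the sum of $1/n$ over the uncovered integers $n\le X$ is $o(\log X)$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Since $n>8=A_2(3)$, we have $\alpha(n)\ge3$. Also $\alpha(n)\le n$ by \eqref{eq:A2}.

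(a) If $k>\alpha(n)$, then $k\ge4$ and $n\le A_{k-1}(3)\le\ell_k(1)+1$. Lemma~\ref{lem:uniform} gives $\mu(n,k)=1$, that is, $g(n,k)=n-k+1$. If $3\le k<\alpha(n)$, then $\alpha_k(n)\ge4$, and Theorem~\ref{thm:main} gives $g(n,k)\le n-k$.

(b) For $k=\alpha(n)$ we have $\alpha_k(n)\le3$, so $g(n,k)\ge n-\alpha(n)$. For any $k\in[3,n]$, write $\alpha_k(n)=3+j$. Here $j\ge0$, since $n>4=A_k(2)$. By \eqref{eq:A1}, $n\le A_k(3+j)\le A_{k+j}(3)$, so $\alpha(n)\le k+j$. Theorem~\ref{thm:main} now gives $g(n,k)\le n-k-j+1\le n-\alpha(n)+1$.
\end{proof}

We have not decided, for every pair $(n,k)$, which of the two values in Theorem~\ref{thm:main} is correct. For $k\ge4$, a natural next step would be an exact formula for $\Lambda_k(c)$, extending Theorem~\ref{thm:exact}.

\end{document}
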